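# Computing the optimal density of heaps of pieces and of packings of the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *optimal rate* of a heap model is the least asymptotic height per piece that can be achieved by piling up its pieces as in Tetris. The *packing density* of a finite union of intervals is the largest fraction of the line that can be covered by disjoint translates of it. Let all the lengths involved belong to $\mathbb Z+\alpha\mathbb Z$. We prove that comparing either quantity with a rational number is decidable if and only if $\alpha$ is rational. For rational $\alpha$, there is always a periodic optimum. For irrational $\alpha$, the existence of a periodic optimum is itself undecidable. The negative results hold with a bounded number of pieces, and for a single tile made of a bounded number of intervals.

## 1 Introduction

Heaps of pieces describe tasks competing for resources [GM]. A piece is a task, the slots it occupies are the resources it needs, and the height $h(w)$ of the heap built from a sequence $w$ of pieces is the time needed to execute $w$. The best performance of the system is measured by
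$$\rho=\lim_{n}\ \frac1n\min_{|w|=n}h(w).$$
For two pieces, the problem of computing $\rho$ was solved by Mairesse and Vuillon [MV]: some optimal schedule is periodic or Sturmian, and the two cases are characterized. As far as we know, the general case has remained open.

A close relative of this problem is to pack the line as densely as possible with translates of a finite union of intervals $\Omega$. Denote the optimal density by $\delta(\Omega)$.

We determine when these two problems can be solved exactly. If the data are commensurable, both reduce to finding an optimal cycle in a finite graph. If a single irrational number such as $\sqrt2$ is allowed, we prove that no algorithm answers any of the questions
$$\rho<t\ ?\qquad\quad \delta(\Omega)>0.99\ ?\qquad\quad\text{Is there a periodic optimum?}$$
In particular, the classification known for two pieces has no effective extension to an arbitrary number of pieces.

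The proof has two parts. We first encode a counter machine into $(\max,+)$ matrices with finite entries, in such a way that small errors cannot be profitable. We then show that every finite family of such matrices is simulated exactly by a heap model, and also by a single tile.

## 2 Heaps, Tiles and Matrices

A *heap model* consists of a finite set $\mathcal A$ of *pieces* and a finite set $\mathcal R$ of *slots*. A piece $a$ occupies a non-empty set $\mathcal R(a)$ of slots. In the slot $r\in\mathcal R(a)$ it extends from $l(a,r)$ to $u(a,r)\ge l(a,r)$, and we normalize so that $\min_r l(a,r)=0$. The piece is *flat-bottomed* if $l(a,\cdot)=0$.

Given a word $w=a_1\cdots a_n$, the pieces are dropped in this order on a flat ground. The $j$-th piece stops at the level
$$Y_j=\max\Big(\{0\}\cup\{Y_i+u(a_i,r)-l(a_j,r)\ :\ i<j,\ r\in\mathcal R(a_i)\cap\mathcal R(a_j)\}\Big).\tag{1}$$
The *height* is $h(w)=\max_{j,r}(Y_j+u(a_j,r))$. It is subadditive, so the *optimal rate* $\rho$ exists and equals $\inf_w h(w)/|w|$. The model *has a periodic optimum* if $h(v^n)/(n|v|)\to\rho$ for some non-empty word $v$.

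A *tile* $\Omega$ is a non-empty finite union of bounded open intervals, of total length $|\Omega|$. A *packing* is a set $X\subset\mathbb R$ such that the translates $x+\Omega$, $x\in X$, are disjoint. Equivalently, no difference of two distinct points of $X$ lies in $\Omega-\Omega$. The density of $X$ is
$$\limsup_{t\to\infty}\ |\Omega|\cdot\#(X\cap[-t,t])/2t ,$$
and $\delta(\Omega)$ is the supremum of these densities. The tile *has a periodic optimum* if $\delta(\Omega)$ is the density of a packing invariant under a non-zero translation.

A *family* is a finite collection $(M(a))_{a\in\Sigma}$ of $d\times d$ matrices with real entries. The entry $-\infty$ is not allowed. The indices are called *registers*. A *route* along $w=a_1\cdots a_n$ is a sequence of registers $r_0,\dots,r_n$, and its *weight* is $\sum_tM(a_t)_{r_{t-1}r_t}$. The entry $M(w)_{rr'}$ of the $(\max,+)$ product is the largest weight of a route from $r$ to $r'$. Let $\|M(w)\|$ be the largest entry, and set
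$$\chi(v)=\lim_n\frac{\|M(v^n)\|}{n|v|},\qquad \lambda=\inf_w\frac{\|M(w)\|}{|w|}=\inf_v\chi(v).$$
The existence of the limit and the last equality follow from subadditivity. The family *has a periodic optimum* if $\chi(v)=\lambda$ for some $v$.

Elements of $\mathbb Z+\alpha\mathbb Z$ are given as pairs of integers. When $\alpha$ is irrational we assume, without loss of generality, that $0<\alpha<1$.

**Example 2.1.** Let $\alpha$ be irrational, let $\Sigma=\{1,-\alpha\}$, and let
$$M(g)=\begin{pmatrix}g&-2\\-2&-g\end{pmatrix}.$$
The sum $\sigma(v)$ of the letters of a non-empty word is non-zero. The two constant routes give $\chi(v)\ge|\sigma(v)|/|v|>0$. On the other hand, there are arbitrarily long words whose partial sums $p_t$ stay in $[-1,1]$. For such a word, the vectors $x^t=(p_t,-p_t)$ satisfy $M(a_t)_{rr'}\le x^t_{r'}-x^{t-1}_r$, so every route has weight at most $1$. Hence $\lambda=0$, and there is no periodic optimum.

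## 3 The Graph of Contours

**Proposition 3.1.** *A heap model, or a tile, with rational data has a periodic optimum. The number $\rho$, or $\delta(\Omega)$, is rational and computable.*

For tiles, this is essentially the result of Cantor and Gordon [CG] on sets of integers with missing differences. For timed Petri nets, an analogous result is due to Carlier and Chrétienne [CC]. We have not found the statement for general heap models.

The proof reads a heap from bottom to top and turns it into a path in a finite weighted graph. For flat pieces of unit thickness, this is the Cartier–Foata decomposition [CF], and the graph is the one used in [KMM] to study average heights. With general pieces, a piece may stop lower than one on which it rests, so the reading order needs some care.

*Proof.* After rescaling, the data are integers. Consider a heap model with data in $[0,H]$, and a word $a_1\cdots a_n$. Let $\preceq$ be the partial order generated by the pairs $i<j$ such that $a_i$ and $a_j$ share a slot. By (1), listing the pieces along any linear extension of $\preceq$ changes none of their levels.

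Let $i\preceq j$. In a shortest chain from $i$ to $j$, non-consecutive terms share no slot, so each letter occurs at most twice. Each step lowers the level by at most $H$. Thus $Y_i\le Y_j+2|\mathcal A|H$. Now sort the positions $j$ by the key $\max_{i\preceq j}Y_i$, breaking ties by the original order. This is a linear extension of $\preceq$, and in the rearranged word
$$Y_i\le Y_j+2|\mathcal A|H\quad\text{for all } i<j.\tag{2}$$

The *contour* of a heap is the vector $x\in\mathbb Z^{\mathcal R}$ of the heights of its slots. The next piece $a$ stops at the level $\max_{r\in\mathcal R(a)}(x_r-l(a,r))$. Set $E=(2|\mathcal A|+1)H$ and modify the dynamics: after each drop, raise to $\max x-E$ every coordinate that is below this value.

By monotonicity, the modification never decreases the height. For a word satisfying (2), it changes no level. Indeed, if the first $j-1$ levels are unchanged, then $\max x-E\le Y_j$ when the $j$-th piece is dropped, so the raised coordinates do not obstruct it. The least height of a word of length $n$ is therefore the same for both dynamics.

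The modified contours, translated so as to have maximum $0$, lie in $\{-E,\dots,0\}^{\mathcal R}$. They are the nodes of a finite graph, whose arcs are labelled by pieces and weighted by the increase in height. Hence $\rho$ is the least mean weight of a cycle accessible from the flat contour. If $v$ labels such a cycle and $w$ leads to it, then $h(v^n)\le h(wv^n)\le n|v|\rho+O(1)$.

Consider now a tile with integer endpoints. The complement of $\Omega-\Omega$ is a union of closed intervals with integer or infinite endpoints. If $x-x'$ belongs to one of them, so does $\lfloor x\rfloor-\lfloor x'\rfloor$. Rounding thus turns any packing into a packing contained in $\mathbb Z$, of the same density. Such packings are the bi-infinite paths in the finite graph of their windows of length $\operatorname{diam}\Omega$, and an optimal cycle gives the result. $\square$

## 4 Incommensurable Data

Fix a recursively enumerable, undecidable set $U\subset\mathbb N$ accepted by a two-counter machine [Mi]. The conventions for such machines are recalled in the Appendix.

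**Proposition 4.1.** *There is an absolute constant $c$ with the following property. Let $\alpha$ be irrational and let $\theta\in(1/2,1)$ be rational. From $N\in\mathbb N$ one can compute*

- *an integer $T_N$ and a heap model with at most $c$ slots and $c$ pieces, all flat-bottomed,*
- *a tile $\Omega$ made of at most $c$ intervals,*

*with all data in $\mathbb Z+\alpha\mathbb Z$, such that:*

1. *if $N\in U$, then $\rho<T_N$ and $\delta(\Omega)>\theta$, and both problems have a periodic optimum;*
2. *if $N\notin U$, then $\rho=T_N$ and $\delta(\Omega)=\theta$, and neither problem has a periodic optimum.*

Together with Proposition 3.1, this gives the announced dichotomy.

**Corollary 4.2.** *Let $\alpha\in\mathbb R$. For heap models, and for tiles, with data in $\mathbb Z+\alpha\mathbb Z$, each of the following problems is decidable if and only if $\alpha$ is rational: comparing the optimal value with a given rational number; determining whether there is a periodic optimum.*

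Heap models without a periodic optimum were known [MV, BM]. For tiles, the result contrasts with the theorem of Lagarias and Wang [LW] that every tiling of the line by translates of a bounded region is periodic. The threshold $\theta$ may be arbitrarily close to $1$.

Gonçalves and Vedana [GV, §2] consider packings by unit intervals whose centres have all their distances in $K\cup(\max K,\infty)$, for a compact set $K\subset[1,\infty)$ containing $1$. They prove that a periodic optimum exists under a condition on the accumulation points of $K$, and conjecture that it always does. Our tiles fit their setting, by rescaling the set $(0,\operatorname{diam}\Omega]\setminus(\Omega-\Omega)$. So the conjectured property is in fact an undecidable property of $K$, already when $K$ is a union of boundedly many closed intervals.

Proposition 4.1 rests on the corresponding statement for matrices.

**Proposition 4.3.** *Let $\alpha$ be irrational. From $N\in\mathbb N$ one can compute a family with entries in $\mathbb Z+\alpha\mathbb Z$, whose dimension and number of matrices are absolute constants, such that:*

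1. *if $N\in U$, then $\lambda<0$ and there is a periodic optimum;*
2. *if $N\notin U$, then $\lambda=0$ and there is no periodic optimum.*

The proof is given in the Appendix. The closest result is due to Daviaud, Guillon and Merlet [DGM]: $\lambda$ is not computable for entries in $\mathbb Z\cup\{-\infty\}$, whereas it is computable for finite rational entries. Their proof, in the line of Krob's theorem [Kr], needs unbounded differences between registers. Section 3 shows that such differences are of no use in an optimal heap. We do borrow from [ABK, DGM] the idea of letting routes check a computation written in the word.

Irrational constants were used by Miller [Mr] to store counters in the bounded clocks of a timed automaton. That encoding relies on exact tests. In a heap, a test missed by $\eta$ merely costs $\eta$ in height, and $\eta$ can be arbitrarily small. We overcome this by storing a counter value $k$ as $2^k\varepsilon$, where $\varepsilon$ is chosen by the optimizer and is also the reward for a complete computation. Any false computation then costs more than it earns.

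## 5 From Matrices to Heaps and Tiles

Fix a family of dimension $d\ge2$, with registers $0,\dots,d-1$. Let its entries lie in $(\mathbb Z+\alpha\mathbb Z)\cap[-B,B]$, where $B\ge1$ is an integer. Set $\mu=2d$ and $\nu=\lambda/d$, and note that $|\lambda|\le B$.

Proposition 4.1 follows at once from Proposition 4.3 and from Propositions 5.2 and 5.3 below.

### 5.1 Timings

We first spread the $d$ registers over $d$ consecutive positions. Let $Q=\Sigma\times\{0,\dots,\mu-1\}$, and call $i$ the *phase* of $(a,i)$. For $q=(a,i)$ and $q'=(a',i')$, let $k(q,q')\in\{1,\dots,\mu\}$ be congruent to $i'-i$ modulo $\mu$, and set
$$b(q,q')=\begin{cases}M(a')_{\,i\bmod d,\ i'\bmod d}&\text{if exactly one of } i,i' \text{ is less than } d,\\ -4B&\text{otherwise.}\end{cases}$$
The pair $(q,q')$ is an *arc* if $k(q,q')=1$ and, unless $d$ divides $i'$, also $a=a'$. A path thus splits into *rows* of $d$ nodes carrying the same letter, the first and last rows being possibly incomplete.

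A *timing* of a path $(q_j)$ is a sequence of reals $(y_j)$ such that
$$y_j-y_i\ge b(q_i,q_j)\quad\text{whenever } 0<j-i<\mu.$$

**Lemma 5.1.**

*(a) For each non-empty word $v$, there is a bi-infinite path of period $n=\mu|v|$ with a timing such that $y_{j+n}=y_j+n\chi(v)/d$, and such that $|y_j-y_i|\le4B$ for $|j-i|\le\mu$.*

*(b) Every timing of a path $q_0,\dots,q_n$ satisfies $y_n-y_0\ge n\nu-5B$.*

*(c) If an infinite periodic path has a timing with $\liminf y_n/n\le\nu$, then the family has a periodic optimum.*

*Proof.* (a) A square matrix with real entries has a real $(\max,+)$ eigenvector [BCOQ, Chap. 3]. For $M(v)$, the eigenvalue is necessarily $|v|\chi(v)$. Let $(a_t)_{t\in\mathbb Z}$ be the periodic repetition of $v$. Starting from a left eigenvector of $M(v)$, we get vectors $x^t$ with
$$x^t_{r'}=\max_r\,(x^{t-1}_r+M(a_t)_{rr'}),\qquad x^{t+|v|}=x^t+|v|\chi(v).$$
For $j=td+r$ with $0\le r<d$, set $q_j=(a_t,j\bmod\mu)$ and $y_j=x^t_r$.

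Every coordinate of $x^t$ is within $B$ of $\max x^{t-1}$. Hence $|x^{t'}_{r'}-x^t_r|\le4B$ for $|t'-t|\le2$, which is the required bound. The constraints between consecutive rows hold by definition of $x^t$, and the other constraints follow from this bound.

(b) Let $w$ be the word spelled by the rows other than the first. Then $\big||w|-n/d\big|<1$. We claim that
$$y_n-y_0\ge\|M(w)\|-4B,\tag{3}$$
with $\|M(w)\|=0$ if $w$ is empty. In the empty case this is immediate. Otherwise, all the intermediate rows are complete, so $y_n-y_0$ is at least one of the entries of $M(w)$. Changing the first and last registers of a route changes its weight by at most $4B$, and (3) follows. Finally $\|M(w)\|\ge\lambda|w|\ge n\nu-B$.

(c) For a periodic path, the words $w$ in (3) are prefixes of a periodic word $vvv\cdots$. Therefore $\chi(v)/d\le\nu$, that is, $\chi(v)=\lambda$. $\square$

### 5.2 Heap models

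**Proposition 5.2.** *Let $T=11B$. One can construct a heap model with $|Q|$ flat-bottomed pieces, at most $|Q|^2$ slots, and data in $\mathbb Z+\alpha\mathbb Z$, such that $\rho=T+\lambda/d$. It has a periodic optimum if and only if the family has one.*

*Proof.* Set $D(q,q')=2T$ if $k(q,q')=1$ and $(q,q')$ is not an arc. In all other cases, set
$$D(q,q')=k(q,q')\,T+b(q,q').$$
We have $0<D(q,q')\le\mu T-4B=D(q,q)$.

The pieces are the elements of $Q$, and the slots are the subsets of $Q$ with one or two elements. The piece $q$ occupies each slot $\{q,q'\}$, from $0$ to $D(q,q')$. For a word $q_0\cdots q_n$, formula (1) becomes
$$Y_0=0,\qquad Y_j=\max_{i<j}\,(Y_i+D(q_i,q_j)),$$
and the height is $Y_n+\mu T-4B$.

Call a step $(q_j,q_{j+1})$ *irregular* if it is not an arc. Across such a step, $Y$ increases by at least $2T-4B\ge T+\nu+5B+1$. Along a stretch with no irregular step, $Y_j-jT$ is a timing. If there are $I$ irregular steps, Lemma 5.1(b) applied to the $I+1$ stretches gives
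$$Y_n\ge n(T+\nu)-5B+I.$$
So $\rho\ge T+\nu$. Moreover, a periodic word of rate $T+\nu$ has no irregular step, and Lemma 5.1(c) then provides a periodic optimum for the family.

Conversely, take the path and the timing that Lemma 5.1(a) associates with a word $v$, and set $Z_j=jT+y_j-y_0$. Let $i<j$, and write $j-i=k+m\mu$ with $k=k(q_i,q_j)$. If $m=0$, then $Z_j-Z_i\ge D(q_i,q_j)$ by Lemma 5.1(a). If $m\ge1$, then
$$Z_j-Z_i\ge kT+m\mu T-4B(m+1)\ge(k+1)T\ge D(q_i,q_j).$$
By induction, $Y_j\le Z_j$ for all $j\ge0$. The periodic word $q_0q_1\cdots$ thus has rate at most $T+\chi(v)/d$. Since $\lambda=\inf_v\chi(v)$, both assertions follow. $\square$

### 5.3 Tiles

**Proposition 5.3.** *Let $\theta\in(1/2,1)$ be rational. One can construct an integer $T>B$ and a tile $\Omega$, with endpoints in $\mathbb Z+\alpha\mathbb Z$ and at most $2(|Q|^2+\mu+1)$ intervals, such that*
$$\delta(\Omega)=\frac{\theta\,T}{T+\lambda/d}.$$
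*It has a periodic optimum if and only if the family has one.*

*Proof.* All translates of $\Omega$ look alike, so the nodes of $Q$ will be encoded by displacements from the lattice $T\mathbb Z$. Number the nodes, and give the $s$-th one the offset $o(q)=4B(\mu+1)(2\mu+1)^s$. Let $[q]$ denote the basis vectors of $\mathbb Z^Q$, and extend $o$ linearly. If $z\in\mathbb Z^Q$ is non-zero and $\|z\|_1\le2\mu$, then
$$|o(z)|\ge4B(\mu+1).\tag{4}$$
Set $\omega=\max_q o(q)$ and $R=2\mu(\omega+4B)$.

For $1\le k<\mu$, let $A_k$ be the union of the intervals
$$o(q')-o(q)+[\,b(q,q'),\,4B\,]$$
over the pairs with $k(q,q')=k$, where for $k=1$ we keep only the arcs. These intervals lie in $[-R/2,R/2]$, and by (4) they are at distance more than $1$ from each other. List the components of the sets $(-R,R)\setminus A_k$ as $(s_m,t_m)$, $1\le m\le n_0$, and let $k_m$ be the corresponding value of $k$. We have $t_m-s_m>1$ and $n_0\le|Q|^2+\mu$.

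*The tile.* Let $\kappa=1+\sum_m(t_m-s_m)$, so that $\kappa\le1+2Rn_0$. Choose an integer $T$ such that $\theta T$ is an integer and
$$(\theta-\tfrac12)T>1+2Rn_0,\qquad(1-\theta)T\ge(3n_0+2)R.$$
Set $\ell=\theta T-\kappa$ and $c_m=T-3Rm$. The tile $\Omega$ is the union of the intervals
$$J=(0,\ell),\qquad J'=(T-R,\,T-R+1),$$
$$V_m=c_m+(0,1),\qquad V'_m=c_m+k_mT+(s_m+1,\,t_m).$$
Reduced modulo $T$, the *groups* $J$, $J'$ and $V_m\cup V'_m$ lie in $(0,T-R+1)$, at distance at least $R$ from each other. Furthermore $|\Omega|=\theta T$ and $\Omega\subset(0,\mu T-R)$. We record three properties.

- (i) The set $\Omega-\Omega$ contains $(0,T-R]$. Indeed $\ell>T/2$, so $J-J$ and $J'-J$ cover this interval.
- (ii) For $1\le k<\mu$, it contains $kT+e$ for every $e\in(-R,R)\setminus A_k$. Indeed $V'_m-V_m=k_mT+(s_m,t_m)$.
- (iii) For $1\le k<\mu$, it contains no point $kT+e$ with $e\in A_k$.

To prove (iii), suppose that two points of $\Omega$ differ by $kT+e$. Since $|e|\le R/2$, their residues differ by exactly $e$. So they are in the same group, and in different periods. Their difference then lies in some $V'_m-V_m$, which contradicts $e\in A_k$.

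*Lower bound.* With the path and the timing of Lemma 5.1(a), set $x_j=jT+o(q_j)+y_j$. This sequence is increasing. For $1\le k<\mu$ we have $x_{j+k}-x_j\in kT+A_k$. For $k\ge\mu$ we have $x_{j+k}-x_j\ge\mu T-R/2>\operatorname{diam}\Omega$. By (iii), the $x_j$ form a packing. It is periodic, of density $\theta T/(T+\chi(v)/d)$.

*Upper bound.* Consider consecutive points $x_0<\dots<x_n$ of any packing. By (i) and (ii), each gap is either *irregular*, meaning at least $T+R$, or *regular*, meaning in $T+A_1$. A regular gap determines a unique arc.

Take $k<\mu$ consecutive regular gaps, with arcs $(p_1,p'_1),\dots,(p_k,p'_k)$. Their sum is within $k(\omega+4B)<R$ of $kT$. By (ii), this sum minus $kT$ lies in the interval of $A_k$ attached to some pair $(q,q')$. The vector $z=\sum_i([p'_i]-[p_i])-([q']-[q])$ then satisfies $\|z\|_1\le2\mu$ and $|o(z)|\le4B\mu$. By (4),
$$\sum_{i=1}^k([p'_i]-[p_i])=[q']-[q].\tag{5}$$

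For $k=2$, (5) forces either $p'_1=p_2$, a *forward* link, or $p'_2=p_1$, a *backward* link. The phases exclude having both. For $k=3$, a change of direction would make the left side of (5) equal to
$$[p_2]+[p'_2]-[p_1]-[p_3]\qquad\text{or}\qquad[p'_1]+[p'_3]-[p_2]-[p'_2].$$
In both expressions the positive and negative terms have different phases. So the norm is $4$, contradicting (5).

Hence all the links in a stretch of regular gaps have the same direction. After reflecting the stretch if necessary, its arcs form a path $(q_j)$. By (5) and the definition of $A_k$, the numbers $y_j=x_j-jT-o(q_j)$ are a timing of this path.

By Lemma 5.1(b), a stretch of $m$ regular gaps has length at least $m(T+\nu)-5B-\omega$. An irregular gap has length at least $T+R\ge T+\nu+5B+\omega+1$. With $I$ irregular gaps, we get
$$x_n-x_0\ge n(T+\nu)-5B-\omega+I.$$
Thus $\delta(\Omega)\le\theta T/(T+\nu)$. A periodic packing attaining this bound has no irregular gap. Its path is periodic, and Lemma 5.1(c) applies. Together with the lower bound, this proves both assertions. $\square$

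**Example 5.4.** For the family of Example 2.1, we have $d=B=2$. Proposition 5.2 yields eight flat-bottomed pieces with optimal rate $22$, a rate that no periodic schedule attains.

The constant $c$ of Proposition 4.1 is large, since it depends on the size of a universal machine. We have not determined the least number of pieces for which the problem is undecidable.

## Appendix: Proof of Proposition 4.3

### A.1 Computations with errors

A *two-counter machine* is a finite graph with an initial state and a final state. Each transition is labelled $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$, with $i\in\{1,2\}$. The first adds $1$ to the counter $c_i$. The second requires $c_i\ge1$ and subtracts $1$. The third requires $c_i=0$. The machine *accepts* $N$ if it can reach the final state from the initial state with counters $(N,0)$. We fix a machine accepting $U$.

The *commands* are the transitions of the machine and one more symbol, $\mathrm{load}$. To each command $e$ we attach a set $F_e$ of linear forms in $(z,z')\in\mathbb R^3\times\mathbb R^3$, with coordinates indexed by $0,1,2$:

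| command | forms |
|---|---|
| $\mathrm{load}$ | $\pm(z'_0-z_0)$, $\ \pm(z'_1-2^Nz_0)$, $\ \pm(z'_2-z_0)$ |
| $\mathrm{inc}_i$ | $\pm(z'_i-2z_i)$, and $\pm(z'_m-z_m)$ for $m\ne i$ |
| $\mathrm{dec}_i$ | $2z_0-z_i$, $\ \pm(2z'_i-z_i)$, and $\pm(z'_m-z_m)$ for $m\ne i$ |
| $\mathrm{zero}_i$ | $z_i-z_0$, and $\pm(z'_m-z_m)$ for all $m$ |

Represent the counters $(c_1,c_2)$ by the vector $(\varepsilon,2^{c_1}\varepsilon,2^{c_2}\varepsilon)$, with $\varepsilon>0$. Then a correct execution of $e$ makes all the forms of $F_e$ non-positive. The converse survives small errors.

**Lemma A.1.** *Let $e_1=\mathrm{load}$, and let $e_2,\dots,e_n$ be a path from the initial state to the final state in the graph of the machine. Let $z^0,\dots,z^n\in\mathbb R^3$, and set*
$$\varepsilon=z^0_0,\qquad\eta_j=\max\Big(0,\ \max_{f\in F_{e_j}}f(z^{j-1},z^j)\Big),\qquad\eta=\sum_j\eta_j.$$
*If $\varepsilon>3\eta$, then $N\in U$.*

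*Proof.* We prove by induction on $j\ge1$ that $e_2,\dots,e_j$ can be executed from $(N,0)$, and that the resulting counters satisfy, with $c_0=0$,
$$|2^{-c_i}z^j_i-\varepsilon|\le\eta_1+\dots+\eta_j\qquad(i=0,1,2).$$
For $j=1$, this follows from the forms of $\mathrm{load}$. Let $j\ge2$, and set $s=\eta_1+\dots+\eta_{j-1}$ and $z=z^{j-1}$.

If $e_j=\mathrm{zero}_i$ while $c_i\ge1$, then
$$z_i-z_0\ge2(\varepsilon-s)-(\varepsilon+s)=\varepsilon-3s>\eta_j.$$
If $e_j=\mathrm{dec}_i$ while $c_i=0$, the same bound holds for $2z_0-z_i$. Both cases contradict the definition of $\eta_j$, so $e_j$ can be executed. The remaining forms of $F_{e_j}$ show that each quantity $2^{-c_i}z_i$ changes by at most $\eta_j$. $\square$

### A.2 The letters and the matrices

The letters are the arcs of a multigraph. Its set of nodes $S$ consists of the states of the machine and two new nodes $s_0,s_1$. With $g$ ranging over $\{1,-\alpha\}$, the letters are:

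- the *paying digits* $(0,g)$, from $s_0$ to $s_1$ and from $s_1$ to $s_1$;
- the *ordinary digits* $(i,g)$, $0\le i\le3$, which are loops at each state of the machine;
- the commands, where $\mathrm{load}$ goes from $s_1$ to the initial state;
- a letter $\#$, from the final state to $s_0$.

The digit $(i,g)$ stands for $g$ times the $i$-th basis vector of $\mathbb R^3$ if $i\le2$, and for the zero vector if $i=3$. A *block* is a word of digits, and it stands for the sum of their vectors.

Set $\sigma(i,g)=g$ for digits and $\sigma(e)=1$ for commands, and extend $\sigma$ additively. As $\alpha$ is irrational, $\sigma(w)\ne0$ for every non-empty word $w$ without $\#$.

Let $L=2^N+2$, which bounds the sum of the absolute values of the coefficients of each form. Set $C=16L+2$ and $\Lambda=2C+1$.

The registers are $\circ$, $+$, $-$, and the pairs $(f,1)$, $(f,2)$, where $f$ runs over the disjoint union of the sets $F_e$. Let $\mathrm{In}$ consist of $\circ$ and the pairs $(f,1)$. Let $\mathrm{Out}$ consist of $\circ$ and the pairs $(f,2)$.

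For $a\ne\#$, all the entries of $M(a)$ are equal to $-\Lambda$, with the following exceptions.

- The diagonal entries at $+$ and $-$ are $\sigma(a)$ and $-\sigma(a)$.
- If $a=(i,g)$ is a digit standing for the vector $\xi$, the diagonal entries at $\circ$, $(f,1)$ and $(f,2)$ are
$$-\pi,\qquad-\pi+8f(\xi,0),\qquad-\pi+8f(0,\xi),$$
where $\pi=g$ if $a$ is paying and $\pi=0$ otherwise.
- If $a$ is a command $e$, the entries from $\mathrm{Out}$ to $\mathrm{In}$ are $0$. So is the entry from $(f,1)$ to $(f,2)$, for each $f\in F_e$.

Finally, set
$$M(\#)_{rr'}=-\Lambda\,\mathbf 1[r\notin\mathrm{Out}]-\Lambda\,\mathbf 1[r'\notin\mathrm{In}].$$

Let $\iota(w)$ be the number of pairs of consecutive letters of $w$ that are not consecutive arcs. To penalize these pairs, set $P=2\Lambda+1$, and define matrices indexed by the pairs $(r,s)$, $s\in S$:
$$\widehat M(a)_{(r,s),(r',s')}=M(a)_{rr'}+P\,\mathbf 1[s\ne\operatorname{source}(a)]-P\,\mathbf 1[s'\ne\operatorname{target}(a)].$$
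Maximizing separately over each node $s$ in a route gives
$$\|\widehat M(w)\|=\|M(w)\|+P\,\iota(w)+P.\tag{6}$$
The family of Proposition 4.3 is $\widehat M$. Its dimension and its number of matrices do not depend on $N$. From now on, $\chi$ and $\lambda$ refer to $\widehat M$.

### A.3 Periodic words

If $v$ does not contain $\#$, the constant routes at $+$ and $-$ give
$$\chi(v)\ge|\sigma(v)|/|v|>0.\tag{7}$$
For a word $w$ without $\#$, possibly empty, define
$$\operatorname{cost}(w)=P\,\iota(\#w\#)+\max_{r,r'}\Big(M(w)_{rr'}-\Lambda\,\mathbf 1[r\notin\mathrm{In}]-\Lambda\,\mathbf 1[r'\notin\mathrm{Out}]\Big).$$
For the empty word, $M(w)$ is the $(\max,+)$ identity. The same two constant routes show that
$$\operatorname{cost}(w)\ge P\,\iota(\#w\#)-2\Lambda.\tag{8}$$

A word $v$ containing $\#$ can be written as $w_1\#\cdots w_k\#$ with no $\#$ in the $w_j$, after a cyclic shift that does not change $\chi(v)$. The entry $M(\#)_{rr'}$ is the sum of a function of $r$ and a function of $r'$. So routes can be optimized independently between successive occurrences of $\#$, and (6) gives
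$$\chi(v)=\frac{\sum_j\operatorname{cost}(w_j)}{\sum_j(|w_j|+1)}.\tag{9}$$

### A.4 The case $N\in U$

Let $e_1=\mathrm{load}$, and let $e_2,\dots,e_n$ be an accepting computation, with counters bounded by $c^*$. Choose positive integers $p,q$ such that $\varepsilon=p-q\alpha$ satisfies $0<\varepsilon\le2^{-c^*}$. Let $z^0=(\varepsilon,0,0)$, and let $z^j\in[0,1]^3$ represent the counters after $e_j$.

Each non-zero coordinate $\zeta$ of these vectors is a sum of terms equal to $1$ or $-\alpha$. We order the terms by taking a positive one when the partial sum is below $\zeta$, a negative one when it is above, and any remaining one in case of equality. All partial sums are then within $1$ of $\zeta$.

Write $z^0$ in this way as a block $\beta_0$ of paying digits. For $j\ge1$, write $z^j$ as a block $\beta_j$ of ordinary digits, one coordinate after the other. Then append to $\beta_j$ digits $(3,-\alpha)$ until the value of $\sigma$ on the whole word written so far is back in $[0,1]$. Set
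$$w=\beta_0\,e_1\,\beta_1\cdots e_n\,\beta_n .$$
Then $\iota(\#w\#)=0$, and $|\sigma|\le6$ on all the prefixes of $w$.

Consider the prefix $w_t$ of length $t$. Let $\beta_j$ be its current block, which changes each time a command is read. Let $\xi$ be the vector of the part of $\beta_j$ already read, and let $\gamma$ be the sum of the values $g$ of the paying digits in $w_t$. Define
$$x^t_\circ=-\gamma,\qquad x^t_{(f,1)}=-\gamma+8f(\xi,0),\qquad x^t_{(f,2)}=-\gamma+8f(0,\xi-z^j),\qquad x^t_\pm=\pm\sigma(w_t).$$
All these numbers lie in $[-C,C]$. If $a_t$ is the $t$-th letter of $w$, we claim that
$$M(a_t)_{rr'}\le x^t_{r'}-x^{t-1}_r.\tag{10}$$
For the entries $-\Lambda$, this holds because $\Lambda>2C$. For the entry from $(f,1)$ to $(f,2)$ at the command $e_j$, it is the inequality $f(z^{j-1},z^j)\le0$. For all other entries it is an equality.

Summing (10) along a route gives $M(w)_{rr'}\le x^{|w|}_{r'}-x^0_r$. Now $x^0$ vanishes on $\mathrm{In}$, the vector $x^{|w|}$ equals $-\varepsilon$ on $\mathrm{Out}$, and $\Lambda\ge C+1$. Hence $\operatorname{cost}(w)\le-\varepsilon<0$.

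By (8), costs are bounded below. So only finitely many words $w'$ have a ratio $\operatorname{cost}(w')/(|w'|+1)$ as small as that of $w$. Let $w^*$ minimize this ratio. By (7) and (9), we have $\lambda=\chi(w^*\#)<0$. This proves assertion 1.

### A.5 The case $N\notin U$

We show that $\operatorname{cost}(w)>0$ for every word $w$ without $\#$. If $\iota(\#w\#)>0$, this follows from (8).

Otherwise $w=\beta_0e_1\beta_1\cdots e_n\beta_n$, where the $e_j$ are as in Lemma A.1, the $\beta_j$ are blocks, and $\beta_0$ is a non-empty block of paying digits. Let $\beta_j$ stand for $z^j$, and use the notation of Lemma A.1. We have $\varepsilon=\sigma(\beta_0)\ne0$, and the lemma gives $\varepsilon\le3\eta$.

Among the indices $j$ with $\eta_j>0$, keep either the even ones or the odd ones, so as to get a set $\mathcal J$ with $\sum_{j\in\mathcal J}\eta_j\ge\eta/2$. For $j\in\mathcal J$, let $f_j\in F_{e_j}$ attain $\eta_j$.

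Consider the route that stays in $(f_j,1)$ along $\beta_{j-1}$ and in $(f_j,2)$ along $\beta_j$, for each $j\in\mathcal J$, and that stays in $\circ$ along the other blocks. It goes from $\mathrm{In}$ to $\mathrm{Out}$, and it has weight $0$ at each command. Therefore
$$\operatorname{cost}(w)\ge-\varepsilon+8\sum_{j\in\mathcal J}\eta_j\ge-\varepsilon+4\eta.$$
This is positive if $\varepsilon<0$, and at least $\varepsilon/3$ if $\varepsilon>0$. By (7) and (9), we get $\chi(v)>0$ for every $v$, and so $\lambda\ge0$.

Finally, take arbitrarily long words $w$ made of paying digits looping at $s_1$, with all partial sums in $[-1,1]$. The vectors $x^t$ of A.4, with $z^j$ replaced by $0$, still lie in $[-C,C]$ and satisfy (10). By (6), $\|\widehat M(w)\|\le2C+P$. Hence $\lambda=0$, and no periodic word attains this value. This proves assertion 2. $\square$
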